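# On the existence of resonances in waveguides with a real potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the operator $H=-\partial_x^2+h+V$ on $\mathbb R\times Y$, where $h$ is a Laplacian with simple spectrum on a compact cross-section $Y$ and $V$ is bounded and compactly supported. Its resonances lie on a Riemann surface with infinitely many sheets. We prove that for every real $V\neq0$ one of the sheets carries infinitely many resonances, whose number grows at the maximal, linear, rate. No sign, smoothness or non-degeneracy condition is imposed on $V$. The result covers planar strips, generic cross-sections in all dimensions, and gratings at almost every quasi-momentum. We also construct a real potential for which the linear growth fails on the first non-physical sheet. The proofs use the Birman–Schwinger principle, an average of determinants over the sheets, and the unitarity of the scattering matrix.

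## 1. Introduction

The subject of this paper is the resonances of the self-adjoint operator
$$H=-\partial_x^2+h+V\qquad\text{on } X=\mathbb R\times Y, \tag{1.1}$$
where $h$ is a Laplacian on a compact cross-section $Y$, and $V$ is real, bounded and compactly supported. The basic example is a potential in the strip $\mathbb R\times[0,\pi]$. Precise definitions are given in Section 1.1.

On the line, every non-zero potential of this kind has infinitely many resonances. Their density is $2/\pi$ times the length of the convex hull of the support; see Zworski [Z87] and Froese [F97]. In a waveguide every eigenvalue of $h$ is a threshold, and the resolvent continues to a *Riemann surface* with infinitely many sheets $Z_E$. Upper bounds on the number of resonances were obtained in [E02, C02].

The closest earlier work is due to Christiansen [C04]. She proved that the number of resonances on $Z_E$ of modulus at most $t^2$, away from the continuous spectrum, is $c_Et+o(t)$ with $c_E\ge0$. She obtained $c_E>0$ on particular sheets when, near both ends of its support, $|V|$ is dominated by one of its diagonal transverse matrix elements. She also showed that $c_E$ can vanish for complex potentials. For $Y=\mathbb S^1$ she later located resonances near high thresholds, and deduced that no smooth real $V\ne0$ has the resonances of the free operator [C23]. Those resonances lie on ever higher sheets, so they give no lower bound on a fixed one.

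This leaves the question whether a real potential $V\neq0$ can have $c_E=0$ on every sheet. To our knowledge it has been open even for smooth potentials in the strip. We show that the answer is negative whenever the thresholds are simple.

Our argument has features in common with the method of Exner, Lotoreichik and Tater [ELT16] for the Smilansky Hamiltonian. They reduce the Birman–Schwinger condition on $Z_E$ to a finite determinant. They then remove the branching at one threshold by assembling the determinants of four adjacent sheets into one holomorphic function. We assemble $2^N$ sheets and remove $N$ thresholds at once, and then apply the maximum principle, whereas they apply the implicit function theorem. The resulting inequality is a relative of the Faddeev–Zakharov trace formula and of its multi-channel versions [LW00, LNS05]. The use of heat traces to force the existence of resonances is familiar from Euclidean scattering; see [SZ16].

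### Notations

We write $\mathbb N_0=\{0,1,2,\dots\}$. Square roots are principal, and $\|\cdot\|_p$ is the Schatten norm. The letters $C,c$ denote positive constants which may change from line to line.

### 1.1. The waveguide Hamiltonian

Let $Y$ be a compact connected Riemannian manifold of dimension $d\ge1$ with smooth, possibly empty, boundary. Let $h$ be the operator of the form $\int_Y|du+iAu|^2$ on $H^1_0(Y)$ or on $H^1(Y)$. Here $A$ is a smooth real one-form, and $A=0$ gives the Dirichlet or Neumann Laplacian. Denote the eigenvalues of $h$ by $\nu_n$, orthonormal eigenfunctions by $\phi_n$, and the corresponding projections by $P_n$.

**Assumption 1.1.** The eigenvalues are simple: $0\le\nu_0<\nu_1<\dots$.

This holds for every interval and for generic metrics [U76]. It also holds on a flat torus for almost every constant $A$, which is the case of a periodic grating with quasi-momentum $A$.

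Set $N(\Lambda)=\#\{n:\nu_n<\Lambda\}$. By Weyl's law, for $\Lambda\geq1$, $0<s\le1$ and fixed $q\ge0$,
$$N(\Lambda)\le C\Lambda^{d/2},\qquad \sum_n(1+\nu_n)^qe^{-s\nu_n}\le Cs^{-q-d/2}. \tag{1.2}$$

Let $V\in L^\infty(X)$ be real and vanish for $|x|>b$. Let $\chi$ be the indicator function of $[-b,b]\times Y$. We put $H_0=-\partial_x^2+h$ and $H=H_0+V$, with resolvents $R_0(\lambda)$ and $R(\lambda)$. Then
$$R_0(\lambda)=\sum_nG(r_n(\lambda))\otimes P_n,\qquad r_n(\lambda)=(\nu_n-\lambda)^{1/2},$$
where $G(\rho)$ has the kernel $e^{-\rho|x-x'|}/(2\rho)$.

For a finite set $E\subset\mathbb N_0$, the *sheet* $Z_E$ is the copy of $\mathbb C\setminus[\nu_0,\infty)$ on which $r_n$ is replaced by $-r_n$ for $n\in E$. These sheets form the Riemann surface of the functions $r_n$, and $Z_\varnothing$ is the physical sheet. By the analytic Fredholm theorem, $\chi R\chi$ continues meromorphically to this surface; see [M93, Ch. 6] and [C04]. Its poles are the *resonances*.

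Put $\eta=1+(2\|V\|_\infty)^{1/2}$. Let $\mathcal N_E(t)$ be the number of resonances $\lambda$ on $Z_E$ such that
$$|\lambda|\le t^2,\qquad \operatorname{Re}(-\lambda)^{1/2}>\eta .$$
They are counted with their multiplicities as zeros of the determinant (2.3) below. The following fact is essentially due to [C04]. We include a proof, since our $h$ is slightly more general.

**Proposition 1.2.** *For each finite $E$ there is $c_E\ge0$ such that $\mathcal N_E(t)=c_Et+o(t)$ as $t\to\infty$. If $c_E=0$, then $\mathcal N_E$ is bounded.*

### 1.2. Main results

**Theorem 1.3.** *Let Assumption 1.1 hold, and let $V\in L^\infty(X)$ be real, compactly supported and non-zero. Then $c_E>0$ for some finite set $E\subset\mathbb N_0$. In particular, $H$ has infinitely many resonances on a single sheet.*

By Proposition 1.2 the order of growth is optimal. Reality of $V$ is needed, as the example of [C04] shows. Take $Y=\mathbb R/2\pi\mathbb Z$, a constant $A$ with $2A\notin\mathbb Z$, and $V=v(x)e^{iy}$. Then the matrices in (2.3) are triangular with unit diagonal, so their determinants have no zeros.

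One might expect the one-dimensional density formula to hold on every non-physical sheet when $V$ is real. Our second result shows that it does not.

**Theorem 1.4.** *Let $Y=[0,\pi]$ and $A=0$, with Dirichlet or Neumann conditions. For every sufficiently small $\varepsilon>0$ there is a real $q\in C[0,1]$ such that the non-zero potential*
$$V(x,y)=\mathbf 1_{[0,1]}(x)\Big(q(x)+\varepsilon\,\frac{\phi_1(y)}{\phi_0(y)}\Big) \tag{1.3}$$
*has $c_{\{0\}}=0$.*

Here $\phi_1/\phi_0$ is a constant multiple of $\cos y$. Thus the non-degeneracy condition of [C04] cannot simply be dropped, even for real potentials.

**Example 1.5.** In the strip, let $V\neq0$ be odd under $y\mapsto\pi-y$. For instance, take $V=v(x)\cos y$, whose transverse matrix is an off-diagonal Jacobi matrix as in the Smilansky model. All diagonal matrix elements vanish, so the condition of [C04] fails for every threshold. Theorem 1.3 still applies.

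Our proof does not identify the sheet in Theorem 1.3. Assumption 1.1 is essential in Lemma 3.2, and we make no claim about multiple thresholds. In particular, $\mathbb R\times\mathbb S^1$ with $A=0$ is not covered.

### Structure of the paper

Section 2 describes the resonances as zeros of finite determinants. In Section 3 we glue the determinants together and derive a trace inequality, assuming that all $c_E$ vanish. Section 4 shows that this inequality fails at high energy, which proves Theorem 1.3. Theorem 1.4 is proved in Section 5. Three technical proofs are deferred to Appendix A.

## 2. Birman–Schwinger-type conditions

For $\lambda\notin\sigma(H)$ and $\alpha=\pm$ we set
$$T=V-VR(\lambda)V,\qquad e_n^\alpha=\chi e^{-\alpha r_nx}\phi_n,\qquad \ell_n^\alpha(u)=\int_X\chi e^{\alpha r_nx}\overline{\phi_n}\,u .$$
The change of sign of one root is a perturbation of rank two:
$$\chi\big[(G(-r_n)-G(r_n))\otimes P_n\big]\chi=-\frac1{2r_n}\sum_{\alpha}e_n^\alpha\ell_n^\alpha. \tag{2.1}$$
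Define $2\times2$ matrices $B_{mn}$ and $S_{mn}$ by
$$B_{mn}^{\alpha\alpha'}=\ell_m^\alpha(Te_n^{\alpha'}),\qquad S_{mn}=\delta_{mn}I-\frac{B_{mn}}{2r_m^{1/2}r_n^{1/2}}, \tag{2.2}$$
and put
$$f_E(\lambda)=\det\big(S_{mn}(\lambda)\big)_{m,n\in E},\qquad f_\varnothing=1. \tag{2.3}$$

**Lemma 2.1.**

(i) *A point $\lambda\notin\sigma(H)$ is a resonance on $Z_E$ if and only if $f_E(\lambda)=0$.*

(ii) *$S_{mn}$ is continuous up to the half-line $(\max\{\nu_m,\nu_n\},\infty)$ from either side. For real $\lambda$, the matrices $(S_{mn}(\lambda\pm i0))_{\nu_m,\nu_n<\lambda}$ are unitary, except possibly when $\lambda$ is a threshold.*

*Proof.* (i) We work in $\chi L^2(X)$. Let $R_0^E$ be the continuation of $R_0$ to $Z_E$. The identities
$$\chi R\chi=\chi R_0\chi(I+VR_0\chi)^{-1},\qquad (I+VR_0\chi)^{-1}=I-VR\chi$$
persist under continuation. Hence the resonances on $Z_E$ are the points where $I+VR_0^E\chi$ is not invertible. Since $(I+VR_0\chi)T=V$, formula (2.1) gives
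$$I+VR_0^E\chi=(I+VR_0\chi)\Big(I-T\sum_{n\in E,\ \alpha}\frac{e_n^\alpha\ell_n^\alpha}{2r_n}\Big). \tag{2.4}$$
The first factor is invertible, and the second has determinant $f_E$.

(ii) Outside a discrete set of real $\lambda$, the value $T=T(\lambda+i0)$ exists. For $\nu_n<\lambda$ we have $r_n=-ik_n$, where $k_n=(\lambda-\nu_n)^{1/2}$. Let $\Gamma=((2k_n)^{-1/2}\ell_n^\alpha)_{\nu_n<\lambda,\,\alpha}$. Then $S=I-i\Gamma T\Gamma^*$, and by (2.1)
$$\chi\big(R_0(\lambda+i0)-R_0(\lambda-i0)\big)\chi=i\Gamma^*\Gamma .$$
The resolvent identity gives $T-T^*=-iT^*\Gamma^*\Gamma T$, and therefore $S^*S=I$. The side $\lambda-i0$ is treated in the same way.

Near any point of the half-line, $S_{mn}$ is meromorphic in a local coordinate of the Riemann surface. It is bounded along the real axis, so it has no pole there. ∎

Next we describe $f_E$ at infinity. Write $\lambda=-\kappa^2$ and set
$$v_n=\int_XV|\phi_n|^2,\qquad \tau_E=\limsup_{\kappa\to+\infty}\kappa^{-1}\log|f_E(-\kappa^2)| .$$

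**Lemma 2.2.**

(i) *For $\operatorname{Re}\kappa\ge\eta$ we have $|f_E|\le Ce^{C\operatorname{Re}\kappa}$. In each strip $\eta\le\operatorname{Re}\kappa\le\eta'$,*
$$f_E=1-\kappa^{-1}\sum_{n\in E}v_n+O(|\kappa|^{-2}). \tag{2.5}$$

(ii) *If $\tau_E\le0$, then (2.5) holds uniformly for $\operatorname{Re}\kappa\ge\eta$.*

(iii) *If $\tau_E>0$, then $\mathcal N_E(t)=\tau_Et/\pi+o(t)$.*

*Proof.* For $s\ge0$ we have $|\kappa^2+s|\ge|\kappa|\operatorname{Re}\kappa$. Hence $\|R_0\|\le(\eta|\kappa|)^{-1}$ and $\|VR_0\|\le\frac12$, so that $T=V+O(|\kappa|^{-1})$. Also $r_n=\kappa+O(|\kappa|^{-1})$. This gives the exponential bound. In a strip all $B_{mn}$ are bounded and $B_{nn}^{\alpha\alpha}=v_n+O(|\kappa|^{-1})$, which gives (2.5).

For (ii), apply the Phragmén–Lindelöf theorem to $\kappa^2\big(f_E-1+\kappa^{-1}\sum_{n\in E}v_n\big)$. Item (iii) is proved in Appendix A. ∎

Proposition 1.2 follows, with $c_E=\max\{\tau_E,0\}/\pi$.

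## 3. Gluing the sheets: a trace inequality

Fix $\Lambda>\nu_0$ which is not a threshold. Put $N=N(\Lambda)$ and $\Omega=\mathbb C\setminus[\Lambda,\infty)$. The variable $w=(\Lambda-\lambda)^{1/2}$ maps $\Omega$ onto the half-plane $\operatorname{Re}w>0$. Our main object is the average
$$\Phi(\lambda)=2^{-N}\sum_{E\subset\{0,\dots,N-1\}}f_E(\lambda).$$
By Lemma 2.1(ii), $|\Phi|\le1$ on both sides of $[\Lambda,\infty)$.

We shall use the *spectral shift function* $\xi$ of the pair $H,H_0$; see [Y92, Ch. 8]. It exists because $e^{-tH}-e^{-tH_0}$ is of trace class for all $t>0$. It is real and vanishes near $-\infty$. It satisfies $\int|\xi|e^{-ts}ds<\infty$ and
$$\operatorname{tr}\big(g(H)-g(H_0)\big)=\int g'(s)\xi(s)\,ds \tag{3.1}$$
for $g\in C_c^\infty(\mathbb R)$ and for $g(s)=e^{-ts}$.

We first separate the channels which are singular at $\nu_0,\dots,\nu_{N-1}$. Let $\Pi=\sum_{n<N}P_n$ and $\Pi^\perp=I-\Pi$. The operator $H^\perp=\Pi^\perp H\Pi^\perp$ in $\operatorname{ran}\Pi^\perp$ has essential spectrum $[\nu_N,\infty)$. Let $\beta_1,\dots,\beta_l$ be its eigenvalues below $\Lambda$, repeated according to multiplicity. For $\rho\in(\mathbb C\setminus\{0\})^N$ define
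$$U(\lambda)=\Pi V\Pi-\Pi V\Pi^\perp(H^\perp-\lambda)^{-1}\Pi^\perp V\Pi,$$
$$D(\lambda,\rho)=\det\Big(I+U(\lambda)\sum_{n<N}\chi\,(G(\rho_n)\otimes P_n)\,\chi\Big),\qquad p(\lambda,\rho)=D(\lambda,\rho)\prod_{i=1}^l(\beta_i-\lambda).$$
Write $r(\lambda)=(r_0(\lambda),\dots,r_{N-1}(\lambda))$, and let $r^E(\lambda)$ be the same vector with the signs of the entries in $E$ reversed.

**Lemma 3.1.** *The function $p(\lambda,r(\lambda))$ is the product of $\exp\int_{-\infty}^\Lambda\xi(s)(s-\lambda)^{-1}ds$ and a zero-free holomorphic function on $\Omega$. Moreover, $\xi$ is real-analytic near all $\Lambda>\nu_0$ outside a countable set.*

The proof is given in Appendix A. For the rest of this section we take $\Lambda$ outside this countable set, and we put
$$\Delta=\exp\int_{\mathbb R}\frac{\xi(\Lambda-\sigma^2)}{w-\sigma}\,d\sigma .$$
The density in this Cauchy integral is real, even, compactly supported, and smooth near $\sigma=0$. Hence $|\Delta|=1$ for imaginary $w\ne0$, and $\Delta$ is bounded near $w=0$. As $|w|\to\infty$,
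$$\log\Delta=\frac1w\int_{-\infty}^\Lambda\frac{\xi(s)\,ds}{\sqrt{\Lambda-s}}+O(|w|^{-2}). \tag{3.2}$$

**Lemma 3.2.** *The function $\Psi=\Delta\Phi$ extends holomorphically to $\Omega$.*

*Proof.* The operator $\chi G(\rho)\chi$ in $L^2(-b,b)$ is the sum of an entire trace class function of $\rho$ and $1/\rho$ times an operator of rank one. By Assumption 1.1, each $P_n$ has rank one. Similarly, each $\beta_i$ contributes a polar term of rank one to $U$. A determinant is affine in the coefficient of a term of rank one. Therefore $\rho_0\cdots\rho_{N-1}\,p(\lambda,\rho)$ is holomorphic on $\Omega\times\mathbb C^N$.

Sum $p(\lambda,\pm\rho_0,\dots,\pm\rho_{N-1})$ over all choices of signs. The sum is even in each $\rho_n$ and has at most a simple pole at $\rho_n=0$, so it has no pole. It is thus a holomorphic function of $\lambda,\rho_0^2,\dots,\rho_{N-1}^2$. Substituting $\rho_n^2=\nu_n-\lambda$, we see that $\sum_Ep(\lambda,r^E(\lambda))$ is holomorphic on $\Omega$.

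For non-real $\lambda$, the Schur complement formula gives $\Pi R\Pi=(\Pi H_0\Pi+U-\lambda)^{-1}$. Comparing this with $R=R_0-R_0TR_0$, we get $\Pi T\Pi=(I+UR_0)^{-1}U$. The factorization (2.4), with $U$ in place of $V$, then yields
$$p(\lambda,r^E(\lambda))=p(\lambda,r(\lambda))\,f_E(\lambda).$$
Hence $p(\lambda,r(\lambda))\Phi(\lambda)$ is holomorphic on $\Omega$. Finally,
$$\log\Delta-\int_{-\infty}^\Lambda\frac{\xi(s)\,ds}{s-\lambda}=\int_0^\infty\frac{2\,\xi(\Lambda-\sigma^2)}{w+\sigma}\,d\sigma$$
is holomorphic on $\Omega$, and Lemma 3.1 completes the proof. ∎

The two sides of the trace inequality are
$$J(\Lambda)=-\frac1\pi\int_0^\infty\log|\Phi(\Lambda+k^2+i0)|\,dk,\qquad L(\Lambda)=\frac12\sum_{\nu_n<\Lambda}v_n-\int_{-\infty}^\Lambda\frac{\xi(s)\,ds}{\sqrt{\Lambda-s}} .$$

**Proposition 3.3.** *If $\tau_E\le0$ for all $E\subset\{0,\dots,N-1\}$, then $J(\Lambda)\le L(\Lambda)$.*

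*Proof.* Regard $\Psi$ as a function of $w$. We claim that it is bounded for $\operatorname{Re}w>0$.

It is bounded on bounded sets. At the points $w=ik$ with real $k\ne0$ it has continuous boundary values of modulus at most one. For $\operatorname{Re}w\ge\eta+1$ and large $|w|$ it is bounded by Lemma 2.2(ii), because $\kappa-w=O(|w|^{-1})$.

In the remaining strip, for large $|\operatorname{Im}w|$, the bound $\|R\|\le|\operatorname{Im}\lambda|^{-1}$ gives $|\Psi|\le C(\operatorname{Re}w)^{-2N}$. For real $k$ with $|k|$ large, consider the function
$$\Psi(w)\big((w-ik)^2+1\big)^{2N}$$
on the rectangle $0\le\operatorname{Re}w\le\eta+1$, $|\operatorname{Im}w-k|\le1$. It is bounded on all four sides, uniformly in $k$. The maximum principle then bounds $\Psi$ on the segment $\operatorname{Im}w=k$. This proves the claim.

Consequently, for $w>0$,
$$w\log|\Psi(w)|\le\frac1\pi\int_{\mathbb R}\frac{w^2}{w^2+k^2}\,\log|\Psi(ik)|\,dk .$$
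Let $w\to\infty$. By (2.5) and (3.2), the left-hand side tends to $-L(\Lambda)$, since each $n<N$ belongs to half of the sets $E$. The integrand on the right is non-positive. By monotone convergence, the limit of the right-hand side is at most $-J(\Lambda)$. ∎

The terms of first order in $V$ cancel in $L$, which makes it small on average. The following lemma is proved in Appendix A.

**Lemma 3.4.** *The function $L$, defined for almost every real $\Lambda$, is locally integrable and vanishes near $-\infty$. As $t\to0+$,*
$$\int_{\mathbb R}e^{-t\Lambda}L(\Lambda)\,d\Lambda=O(t^{-d/2}).$$

## 4. The high-energy regime: $\Lambda\to\infty$

We now show that $J$ is too large to be compatible with Lemma 3.4. The first step is to bound $|\Phi|$ in terms of the transitions between channels.

**Lemma 4.1.** *For $\lambda>\Lambda$ which is not a threshold, put $a_{mn}=\|S_{mn}(\lambda+i0)\|_2^2$. Then*
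$$-\log|\Phi(\lambda+i0)|\ge\frac1{128}\sum_{m,n<N,\ m\ne n}a_{mn}.$$

*Proof.* By unitarity, the row and column sums of $(a_{mn})_{m,n<N}$ are at most $2$. Unitarity also gives
$$|f_E|^2=\det\Big(I-\sum_{m\notin E,\ \nu_m<\lambda}S_{mE}^*S_{mE}\Big)\le\exp\Big(-\sum_{n\in E}\ \sum_{m<N,\ m\notin E}a_{mn}\Big),$$
where $S_{mE}=(S_{mn})_{n\in E}$.

Averaging over all partitions of $\{0,\dots,N-1\}$ into two sets, we find one, $I_1\cup I_2$, with
$$\sum_{n\in I_1,\ m\in I_2}a_{mn}\ge\frac14\sum_{m\ne n}a_{mn}.$$
For every $E$,
$$|f_E|\le\exp\Big(-\frac12\sum_{n\in I_1\cap E}\ \sum_{m\in I_2\setminus E}a_{mn}\Big).$$
We use the inequality $\frac12(1+e^{-u})\le e^{-u/4}$ for $0\le u\le1$. Averaging over $E\cap I_1$ gives the bound $\exp(-\frac18\sum_{n\in I_1}\sum_{m\in I_2\setminus E}a_{mn})$. Averaging this over $E\cap I_2$ gives $\exp(-\frac1{32}\sum_{n\in I_1,\,m\in I_2}a_{mn})$. ∎

The next lemma says that a non-constant function on $Y$ couples many modes whose eigenvalues differ by about $\sqrt\Lambda$. For an operator $W$ in $L^2(Y)$ we write $W_{mn}=\int_Y\overline{\phi_m}\,W\phi_n$. Set
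$$\mathcal P_\delta(\Lambda)=\big\{(m,n):\ m,n<N(\Lambda),\ \ \delta\sqrt\Lambda\le|\nu_m-\nu_n|\le\sqrt\Lambda/\delta\big\}.$$

**Lemma 4.2.** *Let $W\in L^\infty(Y)$ be real and non-constant. Then there are $\delta,c>0$ such that $\sum_{\mathcal P_\delta(\Lambda)}|W_{mn}|^2\ge c\Lambda^{d/2}$ for all large $\Lambda$.*

*Proof.* Choose a smooth real vector field $Q$, compactly supported in the interior of $Y$, with $\int_YW\operatorname{div}Q\ne0$. Let $\theta_s=\sum_ne^{-s\nu_n}|\phi_n|^2$. By the local heat kernel expansion, $(4\pi s)^{d/2}\theta_s\to1$ in $C^1$ on $\operatorname{supp}Q$ as $s\to0+$. Parseval's identity and $Q^*=-Q-\operatorname{div}Q$ give
$$\sum_{m,n}(e^{-s\nu_n}-e^{-s\nu_m})W_{nm}Q_{mn}=\int_YW\operatorname{div}(\theta_sQ).$$
Put $\gamma=|\nu_m-\nu_n|$ and $\mu=\min\{\nu_m,\nu_n\}$. It follows that, for small $s$,
$$\sum_{m,n}s\gamma\,e^{-s\mu}|W_{nm}Q_{mn}|\ge c_0s^{-d/2},\qquad c_0>0. \tag{4.1}$$

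The $q$-fold commutator of $Q$ with $h$ is a differential operator of order $q+1$ supported in the interior. By interior elliptic estimates,
$$\sum_m\gamma^{2q}|Q_{mn}|^2\le C(1+\nu_n)^{q+1},\qquad q=0,1,2.$$
The same bound holds with $Q_{nm}$ in place of $Q_{mn}$. Also $\sum_m|W_{mn}|^2\le\|W\|_\infty^2$.

For a set $\mathcal A$ of pairs, put $[W]_{\mathcal A}^2=\sum_{\mathcal A}e^{-s\mu}|W_{mn}|^2$. We use $e^{-s\mu}\le e^{-s\nu_m}+e^{-s\nu_n}$, the bound (1.2) and the Cauchy–Schwarz inequality. They give
$$[W]_{\mathcal A}\le Cs^{-d/4},\qquad \sum_{\mathcal A}\gamma^qe^{-s\mu}|W_{nm}Q_{mn}|\le Cs^{-(q+1)/2-d/4}\,[W]_{\mathcal A}. \tag{4.2}$$

Let $\epsilon\in(0,1)$. We discard three sets of pairs from (4.1).

- The pairs with $\gamma\le\epsilon s^{-1/2}$ contribute at most $C\epsilon s^{-d/2}$, by (4.2) with $q=0$.
- The pairs with $\gamma\ge\epsilon^{-1}s^{-1/2}$ satisfy $\gamma\le\epsilon s^{1/2}\gamma^2$. They contribute at most $C\epsilon s^{-d/2}$, by (4.2) with $q=2$.
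- The set $\mathcal A$ of pairs with $\mu\ge(\epsilon s)^{-1}$ has $[W]_{\mathcal A}\le Ce^{-1/(4\epsilon)}s^{-d/4}$. It contributes at most $Ce^{-1/(4\epsilon)}s^{-d/2}$, by (4.2) with $q=1$.

Fix $\epsilon$ so small that the set $\mathcal A_0$ of the remaining pairs contributes at least $\frac12c_0s^{-d/2}$. Then (4.2) with $q=1$ gives $[W]_{\mathcal A_0}\ge cs^{-d/4}$. Finally, take $s=2/(\epsilon\Lambda)$ and $\delta=\epsilon^{3/2}/2$. For large $\Lambda$ we have $\mathcal A_0\subset\mathcal P_\delta(\Lambda)$. ∎

**Proposition 4.3.** *If $V$ is not a function of $x$ alone, then $J(\Lambda)\ge c\Lambda^{(d-1)/2}$ for all large $\Lambda$.*

*Proof.* By the Weierstrass approximation theorem, the moments $\int x^jV(x,\cdot)\,dx$ cannot all be constant on $Y$. Let $W$ be the first non-constant one, and let $j$ be its order. Take $\delta$ from Lemma 4.2 and write $\mathcal P=\mathcal P_\delta(\Lambda)$.

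Put $K=M\sqrt\Lambda$, where $M\ge2$ will be fixed below. Choose $g\in C_c^\infty(1,2)$ with $g\ge0$ and $\int g=1$, and set
$$g_K(\sigma)=K^{-1}g(\sigma/K),\qquad \langle F\rangle=\int g_K(\sigma)F(\sigma^2+i0)\,d\sigma .$$
We split the $N\times N$ matrix $(B^{++}_{mn})_{m,n<N}$ as $B'-B''$, according to $T=V-VRV$.

*Step 1: the Born term.* For $\lambda=\sigma^2+i0$ with $K\le\sigma\le2K$ we have
$$B'_{mn}=\int e^{i\zeta x}V_{mn}(x)\,dx,\qquad \zeta=k_n-k_m=\frac{\nu_m-\nu_n}{k_m+k_n},$$
where $V_{mn}(x)$ are the matrix elements of $V(x,\cdot)$. For $(m,n)\in\mathcal P$, the sign of $\zeta$ does not depend on $\sigma$, and
$$\frac{\delta}{4M}\le|\zeta|\le\frac1{\delta M}.$$
The moments of order less than $j$ have no off-diagonal elements. Taylor's formula therefore gives
$$\Big|B'_{mn}-\frac{(i\zeta)^j}{j!}W_{mn}\Big|\le(b|\zeta|)^{j+1}\int|V_{mn}(x)|\,dx .$$
Moreover, $\sum_{m,n<N}(\int|V_{mn}|\,dx)^2\le4b^2\|V\|_\infty^2N$. By Lemma 4.2 and (1.2),
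$$\Big(\sum_{\mathcal P}|\langle B'_{mn}\rangle|^2\Big)^{1/2}\ge\big(c_1M^{-j}-C_1M^{-j-1}\big)\Lambda^{d/4},$$
with $c_1,C_1>0$ independent of $M$ and $\Lambda$. We fix $M$ so that the bracket is positive.

*Step 2: the remainder.* Let $\sigma=u+iv$ with $K\le u\le2K$ and $0<v\le1$. Since $\nu_n\le K^2/4$ for $n<N$, we have $|\operatorname{Re}r_n(\sigma^2)|\le2$. The $\phi_n$ are orthonormal, so the maps built from $(e_n^+)_{n<N}$ and $(\ell_n^+)_{n<N}$ are bounded uniformly in $\Lambda$. Hence
$$\|B''(\sigma^2)\|\le C\|R(\sigma^2)\|\le\frac{C}{Kv}.$$
Let $\vartheta$ be a smooth function equal to $1$ for $v\le\frac12$ and to $0$ for $v\geq1$. The extension
$$\tilde g(u+iv)=\big(g_K(u)+ivg_K'(u)\big)\vartheta(v)$$
satisfies $|\bar\partial\tilde g|\le Cv/K$. The function $B''(\sigma^2)$ is holomorphic and continuous up to $v=0$. Stokes' formula gives
$$\|\langle B''\rangle\|\le2\int_0^1\!\!\int_K^{2K}|\bar\partial\tilde g|\,\|B''\|\,du\,dv\le\frac CK .$$
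Thus $\|\langle B''\rangle\|_2\le C\sqrt N/K=o(\Lambda^{d/4})$.

*Step 3.* The first two steps and the Cauchy–Schwarz inequality yield
$$\int_K^{2K}\sum_{\mathcal P}|B^{++}_{mn}(\sigma^2+i0)|^2\,d\sigma\ge cK\sum_{\mathcal P}|\langle B^{++}_{mn}\rangle|^2\ge cK\Lambda^{d/2}.$$
By (2.2), $a_{mn}\ge|B^{++}_{mn}|^2/(16K^2)$ on this interval. The substitution $k=(\sigma^2-\Lambda)^{1/2}$ has $dk/d\sigma\ge1$. Lemma 4.1 now gives $J(\Lambda)\ge c\Lambda^{d/2}/K$, as required. ∎

*Proof of Theorem 1.3.* If $V$ depends on $x$ only, the variables separate. The resonances on $Z_{\{0\}}$ then include those of $-d^2/dx^2+V$, shifted by $\nu_0$. There are infinitely many of these by [Z87]. Only finitely many of them have $\operatorname{Re}(-\lambda)^{1/2}\le\eta$, because $\|\chi G(\rho)\chi\|=O(|\rho|^{-1})$ in vertical strips. Hence $c_{\{0\}}>0$ by Proposition 1.2.

Now let $V$ depend on $y$, and suppose that all $c_E$ vanish. Then $\tau_E\le0$ for all $E$. Propositions 3.3 and 4.3 give $L(\Lambda)\ge c\Lambda^{(d-1)/2}$ for almost all large $\Lambda$. Therefore
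$$\int_{\mathbb R}e^{-t\Lambda}L(\Lambda)\,d\Lambda\ge ct^{-(d+1)/2}-C$$
for small $t>0$. This contradicts Lemma 3.4. ∎

## 5. The weak coupling regime: a sheet with few resonances

We prove Theorem 1.4 by choosing $q$ so that the reflection from the support of $V$ cancels.

*Proof of Theorem 1.4.* Take the $\phi_n$ real. Let $V$ be as in (1.3), where for the moment $q$ is complex, $\|q\|_\infty\le2\varepsilon$, and $q$ is extended by zero. We use $r=r_0$ as the variable, with $\operatorname{Re}r\ge1$. Then $\|R_0\|\le|r|^{-1}$, and for small $\varepsilon$ the Neumann series gives $\|R\|\le2|r|^{-1}$.

Put $u=Ve_0^+=\mathbf 1_{[0,1]}e^{-rx}(q\phi_0+\varepsilon\phi_1)$, so that $\|u\|\le C\varepsilon$. With the bilinear pairing $(u,u')=\int_Xuu'$, the identity $R=R_0-R_0TR_0$ gives
$$B_{00}^{-+}=\int_0^1q\,e^{-2rx}dx-(u,R_0u)+(R_0u,TR_0u).$$
The last term is $O(\varepsilon^3|r|^{-2})$. Since $r_1=r+O(|r|^{-1})$, replacing $G(r_1)$ by $G(r)$ in $(u,R_0u)$ produces an error $O(\varepsilon^2|r|^{-2})$. We also have
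$$\frac{e^{-r(x+x'+|x-x'|)}}{2r}=\int_{\max\{x,x'\}}^\infty e^{-2rs}\,ds .$$
Therefore
$$B_{00}^{-+}=\int_0^1q\,e^{-2rx}dx-\int_0^\infty\Big[\Big(\int_0^xq\Big)^2+\varepsilon^2\min\{x,1\}^2\Big]e^{-2rx}dx-\mathcal E(r,q),$$
where $\mathcal E$ is holomorphic in $r$ and $q$, and $|\mathcal E|\le C\varepsilon^2|r|^{-2}$.

By Laplace inversion along $\operatorname{Re}r=1$, the function $\mathcal E$ is the transform of a continuous function on $[0,\infty)$ bounded by $C\varepsilon^2e^{2x}$. Thus, for $\operatorname{Re}r>1$,
$$B_{00}^{-+}=\int_0^1q\,e^{-2rx}dx-\int_0^\infty\psi_q(x)e^{-2rx}dx,\qquad|\psi_q(x)|\le C\varepsilon^2e^{2x}.$$

The map $q\mapsto\psi_q|_{[0,1]}$ is holomorphic on the ball of radius $2\varepsilon$ in $C[0,1]$, and it is bounded there by $C\varepsilon^2$. It preserves real functions. By Cauchy's estimate, for small $\varepsilon$ it is a contraction of the closed real ball of radius $\varepsilon$. Let $q$ be its fixed point. Then, as $r\to+\infty$,
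$$B_{00}^{-+}=-\int_1^\infty\psi_q\,e^{-2rx}dx=O(e^{-2r}).$$

Clearly $B_{00}^{+-}=O(e^{2r})$. For real $r$ we have $r_n\ge r$, so the operators $e^{\pm rx}R_0e^{\mp rx}$, restricted to $0\le x\le1$, have norm at most $1/(2r)$. Hence $B_{00}^{++}$ and $B_{00}^{--}$ are bounded. It follows that
$$f_{\{0\}}=\Big(1-\frac{B_{00}^{++}}{2r}\Big)\Big(1-\frac{B_{00}^{--}}{2r}\Big)-\frac{B_{00}^{+-}B_{00}^{-+}}{4r^2}$$
stays bounded as $r\to+\infty$. Thus $\tau_{\{0\}}\le0$ and $c_{\{0\}}=0$. ∎

## Appendix A. Counting of zeros, Krein's formula, and the heat trace

*Proof of Lemma 2.2(iii).* By (2.5), each strip $\eta\le\operatorname{Re}\kappa\le\eta'$ contains finitely many zeros of $f_E$. Choose $\eta'>\eta$ so that there are none on $\operatorname{Re}\kappa=\eta'$, and put $z=\kappa-\eta'$.

By the Phragmén–Lindelöf theorem, $e^{-\tau_Ez}f_E$ is bounded for $\operatorname{Re}z\ge0$. It is holomorphic across the imaginary axis. Its canonical factorization and the definition of $\tau_E$ give $f_E=e^{\tau_Ez}\mathcal B\mathcal O$. Here $\mathcal O$ is outer, and $\mathcal B$ is a Blaschke product whose zeros satisfy $\sum_j\operatorname{Re}z_j/|z_j|^2<\infty$.

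On the imaginary axis, $\arg f_E$ is bounded by (2.5). By (2.5) and Cauchy's estimate, $\log|f_E|$ belongs to $H^1(\mathbb R)$ there. Its conjugate function $\arg\mathcal O$ is therefore bounded as well. Let $\omega(z,t)$ be the harmonic measure of $[-it,it]$ at $z$. Comparing the increments of the arguments along this segment, we find
$$\sum_j\omega(z_j,t)=\tau_Et/\pi+O(1).$$

Fix $\epsilon\in(0,1)$. If $|z|\le(1-\epsilon)t$, then $1-\omega(z,t)\le C_\epsilon\operatorname{Re}z/t$. If $|z|\ge(1+\epsilon)t$, then $\omega(z,t)\le C_\epsilon t\operatorname{Re}z/|z|^2$. By the Blaschke condition, both errors sum to $o(t)$ over the zeros. Hence
$$\#\{|z_j|\le(1-\epsilon)t\}-o(t)\le\tau_Et/\pi\le\#\{|z_j|\le(1+\epsilon)t\}+o(t).$$
Letting $\epsilon\to0$ proves the claim. ∎

*Proof of Lemma 3.1.* Let $H'=\Pi H_0\Pi\oplus H^\perp$, with resolvent $R'$. For non-real $\lambda$ put
$$R^\perp=(H^\perp-\lambda)^{-1},\qquad V_1=\Pi V\Pi^\perp,\qquad F=\Pi H_0\Pi+U-\lambda .$$
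The Schur complement formula reads
$$R=\begin{pmatrix}F^{-1}&-F^{-1}V_1R^\perp\\-R^\perp V_1^*F^{-1}&R^\perp+R^\perp V_1^*F^{-1}V_1R^\perp\end{pmatrix}.$$
Only finitely many channels enter $F$, so $F^{-1}\chi$ and $\chi F^{-1}$ are of trace class. Hence $R-R'$ is of trace class. Using $dU/d\lambda=-V_1(R^\perp)^2V_1^*$, we obtain
$$\frac d{d\lambda}\log D(\lambda,r(\lambda))=\operatorname{tr}\Big(F^{-1}\frac{dU}{d\lambda}\Big)+\operatorname{tr}(R_0\Pi-F^{-1})=-\operatorname{tr}(R-R').$$
By Krein's trace formula [Y92, Ch. 8], the right-hand side equals $\int\xi_N(s)(s-\lambda)^{-2}ds$. Here $\xi_N$ is the spectral shift function of the pair $H,H'$, normalized to vanish near $-\infty$.

For $g\in C_c^\infty(-\infty,\Lambda)$ we have $\operatorname{tr}(g(H')-g(H_0))=\sum_ig(\beta_i)$. So (3.1) gives $\xi(s)=\xi_N(s)-\#\{i:\beta_i<s\}$ for almost every $s<\Lambda$. It follows that
$$\frac d{d\lambda}\log p(\lambda,r(\lambda))-\int_{-\infty}^\Lambda\frac{\xi(s)\,ds}{(s-\lambda)^2}$$
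is holomorphic on $\Omega$. Since $\Omega$ is simply connected, integration proves the first claim.

The function $p(\lambda,r(\lambda))$ continues analytically from the upper half-plane across $(\nu_{N-1},\Lambda)$, where its zeros are isolated. Away from these zeros, the first claim shows that the Cauchy integral of $\xi$ continues analytically too. Hence $\xi$ is real-analytic there. Letting $\Lambda\uparrow\nu_N$ for each $N$ proves the second claim. ∎

*Proof of Lemma 3.4.* Local integrability follows from Fubini's theorem. We have
$$\operatorname{tr}(Ve^{-tH_0})=(4\pi t)^{-1/2}\sum_nv_ne^{-t\nu_n}.$$
Together with (3.1), this gives
$$\int_{\mathbb R}e^{-t\Lambda}L(\Lambda)\,d\Lambda=\frac{\sqrt\pi}{t^{3/2}}\Big[\operatorname{tr}\big(e^{-tH}-e^{-tH_0}\big)+t\operatorname{tr}(Ve^{-tH_0})\Big]. \tag{A.1}$$

The Dyson series for $e^{-tH}-e^{-tH_0}$ converges in trace norm, because $\|\chi e^{-sH_0}\|_1$ grows at most polynomially as $s\to0+$. The bracket in (A.1) is the sum of the traces of its terms of order $q\ge2$. By cyclicity, the $q$-th trace is an integral, over a simplex of volume $t^q/q!$, of
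$$\pm\operatorname{tr}\prod_{i=1}^qV\chi e^{-s_iH_0}\chi,\qquad s_1+\dots+s_q=t .$$
For $0<s\le t\le1$, Jensen's inequality and (1.2) give
$$\|\chi e^{-sH_0}\chi\|_{t/s}^{t/s}\le\operatorname{tr}(\chi e^{-tH_0}\chi)\le Ct^{-(d+1)/2}.$$
By Hölder's inequality, the bracket in (A.1) is at most
$$Ct^{-(d+1)/2}\sum_{q\ge2}\frac{(t\|V\|_\infty)^q}{q!}=O\big(t^{(3-d)/2}\big)$$
in modulus. This proves the lemma. ∎

## References

[C02] T. Christiansen, Some upper bounds on the number of resonances for manifolds with infinite cylindrical ends, *Ann. Henri Poincaré* **3** (2002), 895–920.

[C04] T. Christiansen, Asymptotics for a resonance-counting function for potential scattering on cylinders, *J. Funct. Anal.* **216** (2004), 172–190; arXiv:math/0310245.

[C23] T. J. Christiansen, Resonances for Schrödinger operators on infinite cylinders and other products, *Anal. PDE* **16** (2023), no. 7; arXiv:2011.14513.

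[E02] J. Edward, On the resonances of the Laplacian on waveguides, *J. Math. Anal. Appl.* **272** (2002), 89–116.

[ELT16] P. Exner, V. Lotoreichik and M. Tater, On resonances and bound states of Smilansky Hamiltonian, arXiv:1607.00540.

[F97] R. Froese, Asymptotic distribution of resonances in one dimension, *J. Differential Equations* **137** (1997), 251–272.

[LNS05] A. Laptev, S. Naboko and O. Safronov, A Szegő condition for a multidimensional Schrödinger operator, *J. Funct. Anal.* **219** (2005), 285–305.

[LW00] A. Laptev and T. Weidl, Sharp Lieb–Thirring inequalities in high dimensions, *Acta Math.* **184** (2000), 87–111.

[M93] R. B. Melrose, *The Atiyah–Patodi–Singer Index Theorem*, A K Peters, 1993.

[SZ16] H. F. Smith and M. Zworski, Heat traces and existence of scattering resonances for bounded potentials, *Ann. Inst. Fourier* **66** (2016), 455–475.

[U76] K. Uhlenbeck, Generic properties of eigenfunctions, *Amer. J. Math.* **98** (1976), 1059–1078.

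[Y92] D. R. Yafaev, *Mathematical Scattering Theory: General Theory*, American Mathematical Society, 1992.

[Z87] M. Zworski, Distribution of poles for scattering on the real line, *J. Funct. Anal.* **73** (1987), 277–296.
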